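# EXACT CONDITIONS FOR GLOBAL STABILITY OF INTERCELLULAR EXCHANGE OF BIOCHEMICAL SUBSTANCES UNDER CONSTANT AND FLUCTUATING PARAMETERS

Claude

*Autonomous unpublished manuscript*

*Abstract.* Cells must keep exchanging signaling molecules while their environment changes. Mihailović and Balaž modeled this exchange by logistic maps with power-law coupling and located stable regimes numerically. We prove that, for all parameter values, the equilibrium of their two-cell model is globally asymptotically stable exactly when its Jacobian has spectral radius at most one. We extend the criterion to heterogeneous networks with delays. For identical cells whose parameters and connections fluctuate arbitrarily in time, we find the exact coupling that guarantees synchronization. It equals the threshold of the least favorable constant environment, and is about 0.789 for affinity 1/2.

*Keywords*: Intercellular communication; coupled logistic equations; global stability; synchronization; robustness.

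## 1. INTRODUCTION

Communication between cells keeps working although its molecular machinery is noisy and its environment is variable [1,2]. A mathematical account of this robustness has to cover large displacements of concentrations, as well as parameters that change while the exchange is running.

Mihailović and Balaž [3,4] described the exchange by two coupled logistic equations. They computed the largest Lyapunov exponent from a fixed initial state on a grid of constant parameters, and found it negative for couplings above about 0.4. The closest analytical work is that of Mihailović, Kostić, Balaž and Cvetković [5]. They linearized the model and its extension to a ring, and obtained sufficient conditions for local stability. To our knowledge, neither global stability nor time-dependent parameters have been treated for this model.

General theory does not give the exact boundary. Local stability implies global stability for a single logistic map [6], but that argument is one-dimensional. The network criteria of Bunimovich and Webb [7] and of Reber and Webb [8] are global and allow delays, but they use global Lipschitz constants, which exceed the derivatives at the equilibrium.

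We show that local and global stability coincide for two cells (Theorem 1) and for a large class of networks (Theorem 2), and we determine the exact synchronization threshold under fluctuations (Theorem 3). We borrow three classical tools: enclosure of orbits by a monotone system of bounds [9,10], uniqueness by sublinearity [11], and logarithmic distances [12]. The new ingredients are a sharp nonlinear gain estimate for one cell and a Lyapunov function valid for all admissible fluctuations.

Section 2 describes the model and its bounding system. Section 3 contains the theorems and their proofs, and Section 4 the conclusions.

## 2. DESCRIPTION OF THE EXCHANGE MODEL AND ITS BOUNDING SYSTEM

In the model of [3], the concentrations $x_n,y_n\in(0,1]$ in two cells obey

$$x_{n+1}=(1-c)rx_n(1-x_n)+cy_n^p,\qquad y_{n+1}=(1-c)ry_n(1-y_n)+cx_n^{q}.\tag{1}$$

Here $r\in(0,4]$ describes the environment, $c\in(0,1)$ is the coupling, and $p\in(0,1)$ and $q=1-p$ are the affinities. We treat (1) and the rings of [5] as special cases of the network

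$$x_i(n+1)=f_i(x_i(n))+\sum_{j=1}^N c_{ij}\,x_j(n-\tau_{ij}(n))^{p_{ij}},\qquad f_i(x)=a_ix(1-x).\tag{2}$$

We assume $c_{ij}\ge0$, $c_i=\sum_jc_{ij}\in(0,1)$, $a_i=(1-c_i)r$ and $p_{ij}\in(0,1)$. The delays $\tau_{ij}(n)$ are bounded nonnegative integers.

Put $h_i(\mathbf x)=\sum_jc_{ij}x_j^{p_{ij}}$ and $F_i(\mathbf x)=f_i(x_i)+h_i(\mathbf x)$. Since $a_i/4+c_i\le1$, the map $\mathbf F$ sends $[\ell,1]^N$ into itself for every sufficiently small $\ell>0$. Vector inequalities are componentwise. "Globally stable" means Lyapunov stable and attracting all solutions with initial data in $(0,1]$.

**Lemma 1.** *There is exactly one positive equilibrium $\boldsymbol\xi$. If $\mathbf s\in(0,1]^N$ and $\mathbf s\le\mathbf F(\mathbf s)$, then $\mathbf s\le\boldsymbol\xi$.*

*Proof.* Brouwer's theorem gives an equilibrium $\boldsymbol\xi$. Suppose that $\lambda=\max_j s_j/\xi_j>1$, with the maximum attained at $i$. Then $h_i(\mathbf s)\le\lambda h_i(\boldsymbol\xi)$, so
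$$1\le a_i(1-s_i)+h_i(\mathbf s)/s_i<a_i(1-\xi_i)+h_i(\boldsymbol\xi)/\xi_i=1,$$
a contradiction. Uniqueness follows. ∎

We describe a cell at equilibrium by

$$D_i=a_i(2\xi_i-1),\quad e_i=1-D_i,\quad k_i=\frac{h_i(\boldsymbol\xi)}{\xi_i}=1-a_i(1-\xi_i),\quad \alpha_i=a_i\xi_i=1+D_i-k_i.$$

Its input shares $w_{ij}=c_{ij}\xi_j^{p_{ij}}/h_i(\boldsymbol\xi)$ sum to one. We shall use

$$\xi_i\ge1-1/r,\qquad c_i\le k_i<1,\qquad \alpha_i\ge D_i+D_i^2/4.\tag{3}$$

The first inequality is trivial for $r\le1$, and for $r>1$ it is Lemma 1 with all $s_i=1-1/r$. It gives $k_i\ge c_i$. Next, $\xi_i\le f_i(\xi_i)+c_i$ gives $1-\xi_i\ge a_i(\xi_i-\frac12)^2$. This implies $\xi_i<1$, hence $k_i<1$, and also the last inequality.

In the relative coordinates $x_i/\xi_i$, the Jacobian of $\mathbf F$ at $\boldsymbol\xi$ is

$$\mathbf J=-\operatorname{diag}(D_i)+\mathbf W,\qquad W_{ij}=k_iw_{ij}p_{ij}.$$

We now minorize and majorize the system simultaneously. To a box $\prod_i[m_i,M_i]$ assign the box with endpoints

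$$m_i'=\min_{[m_i,M_i]}f_i+h_i(\mathbf m),\qquad M_i'=\max_{[m_i,M_i]}f_i+h_i(\mathbf M).\tag{4}$$

This operation is continuous and preserves inclusion. Its iterates from $[\ell,1]^N$ therefore decrease to a fixed box of (4), which contains $\boldsymbol\xi$. We call it a *limit box*.

**Lemma 2.** *The midpoint $\mathbf s$ of a limit box satisfies $\mathbf s\le\boldsymbol\xi$. If every limit box is a point, then $\boldsymbol\xi$ is globally stable for all bounded delays.*

*Proof.* Take an interval with midpoint $s$ and half-length $\delta$, and put $\sigma=|s-\frac12|$. The average of the maximum and minimum of $ax(1-x)$ on it is
$$\tfrac a4-\tfrac a2\big[(\sigma+\delta)^2+\max(\sigma-\delta,0)^2\big]\le\tfrac a4-a\sigma^2=as(1-s).$$
Since each $h_i$ is concave, (4) gives $\mathbf s\le\mathbf F(\mathbf s)$, and Lemma 1 applies.

If the delays are at most $\tau$, the history of a solution passes into the next nested box every $\tau+1$ steps. Thus all histories in $[\ell,1]^N$ are attracted uniformly. Together with continuous dependence over finite times, this also gives Lyapunov stability. ∎

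## 3. GLOBAL ANALYSIS OF THE COUPLED MAPS REPRESENTING THE EXCHANGE OF SUBSTANCES

### 3.1. Stability criteria

Let $\rho$ denote the spectral radius.

**Theorem 1.** *For all $r\in(0,4]$ and $c,p\in(0,1)$, the following statements about (1) are equivalent:*

*(a) the positive equilibrium is globally stable;*

*(b) $\rho(\mathbf J)\le1$;*

*(c) $e_1>0$, $e_2>0$ and $e_1e_2\ge p(1-p)k_1k_2$.*

*When they hold, global stability persists under all bounded delays of the exchange terms.*

For networks, suppose that all $D_i<1$. Call cell $i$ *steep* if

$$6e_i\le2+k_i,\qquad\text{or equivalently}\qquad 13D_i\ge6+a_i.$$

A steep cell has $D_i>1/2$, and every cell with $D_i\ge2/3$ is steep. Define

$$G_i=\frac{k_i}{e_i},\qquad \gamma_i=\begin{cases}G_i&\text{if cell } i\text{ is steep},\\2&\text{otherwise},\end{cases}\qquad \Gamma_{ij}=\gamma_iw_{ij}p_{ij}.$$

**Theorem 2.** *Suppose that all $D_i<1$ in (2).*

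*(i) If $\rho(\boldsymbol\Gamma)\le1$, the equilibrium is globally stable for all bounded delays.*

*(ii) If all cells are steep and $\rho(\boldsymbol\Gamma)>1$, it is linearly unstable when all delays equal one. If the network is bipartite, it is also linearly unstable without delays.*

Thus local and global stability coincide on every bipartite network of steep cells. On any network of steep cells, the criterion exactly characterizes global stability for all bounded delays. For a ring with affinities $p_i$, it reads $\prod_i\gamma_ip_i\le1$.

### 3.2. The nonlinear gain of one cell

For a limit box, put $\theta_i=\ln(M_i/m_i)$ and $\Theta_i=\sum_jw_{ij}p_{ij}\theta_j$.

**Lemma 3.** *If $D_i<1$ and $\theta_i>0$, then $\theta_i<\gamma_i\Theta_i$.*

*Proof.* We drop the index $i$ and write
$$s=\tfrac{M+m}2,\quad \delta=\tfrac{M-m}2,\quad h=k\xi,\quad H^+=h_i(\mathbf M),\quad H^-=h_i(\mathbf m),$$
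$$A=H^+/h,\qquad B=H^-/h,\qquad \nu=\frac{H^+-H^-}{M-m}.$$

By Lemma 2 and concavity, each pair $\big((M_j/\xi_j)^{p_{ij}},(m_j/\xi_j)^{p_{ij}}\big)$ lies in the triangle $0<B\le1\le A\le2-B$. So does $(A,B)$, which is their average with weights $w_{ij}$. On this triangle consider the convex functions $-\ln B$ and
$$\Phi(A,B)=A+B-2+\ln\frac{2-B}{B}.$$
Both are at most $\ln(A/B)$. For $\Phi$ this holds because $t-\ln t$ increases for $t\ge1$. Jensen's inequality and $\ln\frac{2-B}B\ge2-2B$ now give

$$\Theta\ge-\ln B,\qquad \Theta\ge\Phi(A,B)\ge A-B.\tag{5}$$

*Step 1: the case $s\le1/2$.* Here $H^-=m(1-a(1-m))\le mk$. Hence $\Theta\ge\ln(\xi/m)>\theta/2$, because $\xi\ge s>\sqrt{Mm}$. This proves the lemma if the cell is not steep.

Suppose it is steep. From $m\le1-M\le1-\xi$ and $H^->0$ we get $\alpha<1$. Therefore $\xi=1/(2-D/\alpha)>2/3$ and $1-k<e\le(2+k)/6$. It follows that $k>4/7$ and $G\ge6k/(2+k)>4/3$. Since $\xi^4>27/256\ge m(1-m)^3$,
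$$G\Theta\ge\tfrac43\ln\frac\xi m>\ln\frac{1-m}m\ge\theta.$$

From now on $s>1/2$, so that $H^-=m-f(M)$ and $H^+=M-f(\max(m,\frac12))$. When $m<1/2$ we use the variables
$$X=\tfrac D2,\quad E=2X+2X^2,\quad U=a(M-\tfrac12),\quad \Omega=a(\tfrac12-m),\quad V=a(H^+-h).$$
Then $0<\Omega<U$, and direct substitution gives

$$U=X+X^2+V,\qquad \nu=1-\frac{U^2}{U+\Omega},\qquad ah(A+B-2)=U+U^2-\Omega-E\le0.\tag{6}$$

In particular $U^2<E$. Since $H^+\le c\le k$, we also have

$$0\le V\le ak(1-\xi)=k(1-k)\le1/4.\tag{7}$$

*Step 2: $\theta<2\Theta$ if $m\ge1/2$ and $D<1/2$, or if $m<1/2$ and $D<0.54$.*

We first check that $\nu\ge1/2$. In the first case $\nu=1-a(2s-1)\ge e>1/2$. In the second case $E<3/4$, so $U<1$. If $U\le1/2$, then $\nu\ge1-U\ge1/2$. If $U>1/2$, then (6) gives $U+\Omega\ge2U+U^2-\frac34\ge2U^2$, and again $\nu\ge1/2$.

Suppose that $\Theta\le\theta/2=\ln y$, where $y=\sqrt{M/m}>1$. By (5), $h=H^-/B\le my$, and
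$$\nu m(y^2-1)=h(A-B)\le my\ln y<m(y^2-1)/2.$$
This contradicts $\nu\ge1/2$.

*Step 3: $\theta<G(A-B)$ if $m\ge1/2$ and $D\ge1/2$.* This step uses only (3), the inequalities $m\le\xi\le M\le1$ and $A+B\le2$, and the formulas for $H^\pm$.

Put $t=\delta/s\le1/3$ and $\zeta=1-s/\xi$. Since $s\ge(\xi+\frac12)/2\ge3\xi/4$, we have $\zeta\le1/4$. By (3), $2\alpha/e\ge9/4$ and $1+D\le8\alpha/3$.

The function $\varphi(x)=x-f(x)$ is convex, with $\varphi'(\xi)=1+D$. The inequality $A+B\le2$ reads $\varphi(s)+a\delta^2\le\varphi(\xi)$. Hence $a\delta^2\le(1+D)(\xi-s)$, which gives $\zeta>0$ and
$$t^2\le\frac{8\zeta}{3(1-\zeta)^2}.$$
Moreover,
$$G(A-B)=2t(1-\zeta)\Big(1+\frac{2\alpha\zeta}e\Big)\ge2t\Big(1+\frac{\zeta(5-9\zeta)}4\Big),\qquad \theta=2\operatorname{artanh}t\le2t\Big(1+\frac{3t^2}8\Big).$$
It remains to show that $\zeta(5-9\zeta)>3t^2/2$. For $\zeta\le1/25$ we have $3t^2/2<4.4\zeta<\zeta(5-9\zeta)$. For $1/25\le\zeta\le1/4$, concavity gives $\zeta(5-9\zeta)\ge0.1856>1/6\ge3t^2/2$.

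*Step 4: $\theta<G\Phi(A,B)$ if $m<1/2$ and either $D\ge0.54$, or $D\ge1/2$ and $k\ge3/4$.* Here $1/4\le X<1/2$.

(4a) *Reduction to $A+B=2$.* Keep $M$, and hence $A$, fixed. Increase $m$, with $B=(m-f(M))/h$, until $m=1/2$ or $A+B=2$. The function $\Psi=G\Phi-\ln(M/m)$ has derivative
$$\Psi'(m)=\frac1m-\frac{\omega}{e\xi},\qquad \omega=\frac2{B(2-B)}-1.$$
We have $\omega\ge1$ and $B\omega\ge2\sqrt2-2>4/5$. Thus $\Psi'\le0$ provided that $f(M)+4h/5\ge e\xi$.

This is clear if $G\ge5/4$, because $h=Ge\xi$. Otherwise $k<\frac54(1-D)$, which gives $\alpha>7D/4$ and $D-k/5>3D/4$. Then
$$a\big(f(M)+\tfrac45h-e\xi\big)=\alpha(D-\tfrac k5)+X^2-U^2>\tfrac{25}4X^2-U^2\ge0,$$
since $U\le(X+\frac12)^2\le5X/2$ by (7).

It therefore suffices to prove $\Psi>0$ at the final value of $m$. If that value is $1/2$, Step 3 applies. So assume $A+B=2$ and $m<1/2$. By (6),
$$U^2<E<U+U^2,\qquad a(M-m)=2V+U^2,\qquad \nu=\frac{2V}{2V+U^2}.$$
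Put $K=1+X-U=1-X^2-V$. Then $K\ge1/2\ge e$. Also $K\ge k$, because $M\le1$ means $U\le a/2=\alpha-X$.

(4b) *An inequality in two variables.* We claim that

$$K>e\Big(1+\frac{U^2}{2V}\Big)\Big(1-\frac U4\Big).\tag{8}$$

Fix $X$ and regard $U$ and $K$ as functions of $V$. Let $V_0>0$ be the value at which $U+U^2=E$. Let $V_1=1/4$ if $X\ge0.27$, and $V_1=3/16$ otherwise. By (7) and the hypothesis of this step, $V_0<V\le V_1$.

The left side of (8) is linear in $V$. With $Y=X+X^2\in[\frac5{16},\frac34]$, the right side has second derivative $e\big[(Y^2-Y^3/4)V^{-3}-\frac14\big]>0$. So it suffices to check $V_0$ and $V_1$.

At $V_0$ we have $2V=U-U^2$ and $1/4<U<1$. Also $U\le7X/4$, because $\frac74X+\frac{49}{16}X^2\ge E$. Inequality (8) follows from
$$K(1-U)-e\big(1-\tfrac U4\big)=X\big(3-\tfrac32U\big)-\tfrac74U+U^2\ge\frac{U^2}7-\frac U{28}>0.$$

For $V=V_1$ held fixed, let $R(X)$ be the right side of (8) divided by $K$. Since $2U/(2V+U^2)\le(2V)^{-1/2}<5/3$,
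$$e\,\frac{R'}R\le-2+\tfrac53(1-4X^2)+4X(1-2X)\le-\tfrac14.$$
Thus $R$ decreases. At $(X,V)=(\frac14,\frac3{16})$ it equals $35/36$. At $(0.27,\frac14)$ we have $U=0.5929$ and $K=0.6771$, and the right side of (8) is less than $0.668$. This proves (8).

(4c) *Completion of the step.* Inequality (8) says that $\nu K>e(1-U/4)$. From $U+U^2>E$ we get $U>4X/3$, so $K<1-U/4$ and $\nu>e$. Hence the quadratic
$$Q(b)=\nu^2b(b-2V-U^2)+e^2V^2/K^2-e^2(b-U+X)^2$$
is convex. At $b_0=2V+U^2$ we have
$$b_0-U+X=V+(1-K)(U+X)\ge V/K,$$
because $V/K\le1/2\le U+X$. So $Q(b_0)\le0$. On the other hand $2U-b_0=E-U^2>0$, and by (8)
$$Q(2U)=2U(E-U^2)\Big[\nu^2-\frac{e^2(1-U/2)}{K^2}\Big]>0.$$
Therefore $Q>0$ on $[2U,\infty)$. Since $aM=a/2+U\ge2U$, we may take $b=aM$ and obtain
$$\nu^2a^2Mm>e^2\alpha^2(1-T_0^2),\qquad T_0=\frac V{\alpha K}.$$

Put $T=1-B=V/(\alpha k)$, so that $T_0=(k/K)T<1$ and $\Phi=2\operatorname{artanh}T$. Since $K\ge e$,
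$$\sinh\frac\theta2=\frac V{\nu a\sqrt{Mm}}<\frac Ke\sinh(\operatorname{artanh}T_0)\le\sinh\Big(\frac Ke\operatorname{artanh}T_0\Big).$$
Convexity of artanh and $k\le K$ give $\theta<2(k/e)\operatorname{artanh}T=G\Phi$.

*Step 5: all cases are covered.* A steep cell has $D>1/2$, and if $D<0.54$ then $k\ge6e-2>3/4$. So Step 3 or Step 4 applies, and (5) gives $\theta<G\Theta$. A cell that is not steep has $G<6k/(2+k)<2$, and one of Steps 2–4 gives $\theta<2\Theta$. ∎

### 3.3. Proofs of the stability criteria

*Proof of Theorem 2.* (i) Suppose that a limit box is not a point, and let $S=\{i:\theta_i>0\}$. By Lemma 3, the principal submatrix $\boldsymbol\Gamma_S$ satisfies $\boldsymbol\Gamma_S\boldsymbol\theta_S>\boldsymbol\theta_S$ in every component. Hence $\rho(\boldsymbol\Gamma)\ge\rho(\boldsymbol\Gamma_S)>1$, a contradiction. Lemma 2 completes the proof.

(ii) Now $\mathbf W=\operatorname{diag}(e_i)\boldsymbol\Gamma$. The matrix $\operatorname{diag}(D_i)+\mathbf W$ multiplies the $i$th component of a Perron vector of $\boldsymbol\Gamma$ by $1+(\rho(\boldsymbol\Gamma)-1)e_i>1$. Its spectral radius therefore exceeds one. On a bipartite network, changing signs on one class conjugates this matrix to $-\mathbf J$.

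For unit delays, continuity gives $\lambda>1$ with $\rho\big(\lambda^{-1}\operatorname{diag}(D_i)+\lambda^{-2}\mathbf W\big)=1$. If $\mathbf v$ is a Perron vector of this matrix, then $(-\lambda)^n\mathbf v$ solves the linearized system. ∎

*Proof of Theorem 1.* The implication (a)⇒(b) is the principle of linearized instability. The eigenvalues of
$$\mathbf I+\mathbf J=\begin{pmatrix}e_1&pk_1\\ qk_2&e_2\end{pmatrix}$$
are real, and under (b) they are nonnegative. This gives (c).

Assume (c). By Theorem 2(i) it suffices to prove $\gamma_1\gamma_2pq\le1$. If both cells are steep, this is (c). If neither is steep, it is $4pq\le1$.

Otherwise we may assume, after relabeling, that only cell 1 is steep. Both cells have the same $a$. Define $x_0$ by $13a(2x_0-1)=6+a$, so that $\xi_2<x_0\le\xi_1$. Let $k_0,D_0,e_0$ be the values of $k,D,e$ at $x_0$. Then $0<k_0<1$ and $e_0=(2+k_0)/6$.

Put $\beta=q-p$ and $\varphi(x)=x-f(x)$. The equilibrium equations give $\varphi(\xi_1)=c\xi_2^p$ and $\varphi(\xi_2)=c\xi_1^q\ge c\xi_2^q$. Hence $\varphi(\xi_1)\le\varphi(\xi_2)\xi_2^{-\beta}$. Since $\varphi(\xi_1)>\varphi(\xi_2)$, this forces $\beta>0$, and
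$$\varphi(\xi_1)\le k_2\xi_2^{1-\beta}\le k_0x_0^{1-\beta}\le\varphi(x_0)+\beta k_0(1-x_0).$$
Write $\eta=a(\xi_1-x_0)$ and $z=k_0(1-k_0)$. Convexity of $\varphi$ gives
$$0\le\eta\le\frac{\beta z}{1+D_0}=\frac{6\beta z}{10-k_0}.$$
As $k_1=k_0+\eta$ and $e_1=e_0-2\eta$,
$$2e_1-k_1(1-\beta^2)\ge\tfrac23(1-k_0)+k_0\beta^2-5\eta\ge\beta\Big(2\sqrt{\tfrac{2z}3}-\frac{30z}{10-k_0}\Big).$$
The last bracket is positive exactly when $677k_0^2-715k_0+200>0$. This always holds, since the discriminant is negative. Because $4pq=1-\beta^2$, we conclude that $2G_1pq\le1$. ∎

For equal affinities we can also exhibit an oscillation beyond the boundary.

**Lemma 4.** *Let both exponents in (1) equal $P\in(0,1)$. If $D+Pk>1$, there is an orbit $(u,v)\mapsto(v,u)\mapsto(u,v)$ with $u\ne v$.*

*Proof.* Put $y_0=c^{1/(1-P)}$. The map $y\mapsto y-cy^P$ is an increasing bijection from $[y_0,1]$ onto $[0,1-c]$. Let $\psi$ be its inverse. Then $\chi=\psi\circ f$ maps $[y_0,1]$ into itself, its only fixed point is $\xi$, and $\chi'(\xi)=-D/(1-Pk)<-1$.

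The function $\chi(\chi(y))-y$ is nonnegative at $y_0$ and negative just to the left of $\xi$. It therefore vanishes at some $u<\xi$. Take $v=\chi(u)$. ∎

**Corollary.** *For $p=1/2$, all orbits of (1) satisfy $x_n-y_n\to0$ if and only if $D+k/2\le1$.*

In [3,4], "synchronized" refers to a negative Lyapunov exponent, which is a different property. By (3), $D+k/2\ge(1-c)(r-2)+c/2$. At the value $r=3.95$ used there, the cells can therefore oscillate in antiphase for every $c\le0.65$, well inside the reported region $c>0.4$.

### 3.4. Fluctuating environmental parameters

Consider $N\ge2$ identical cells,

$$x_i(n+1)=(1-c_n)r_nx_i(n)(1-x_i(n))+c_n\sum_j\pi_{ij}(n)\,x_j(n)^{p_n}.\tag{9}$$

The matrices $(\pi_{ij}(n))$ are arbitrary row-stochastic matrices. The parameters are arbitrary sequences with $r_n\in[0,4]$, $c_n\in[C,1]$ and $p_n\in[0,P]$, where $C,P\in(0,1)$.

Put $\varepsilon=1-P$. Define $\xi\in(\frac23,1)$ and $c_*$ by

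$$\frac{\xi-3/4}{3\xi-2}=\frac{1-\xi^\varepsilon}\varepsilon,\qquad c_*=1-\frac{\varepsilon}{4\,[\,3\xi-2+\varepsilon(1-\xi)\,]}.\tag{10}$$

The left side of the first equation increases. The right side decreases and lies between $1-\xi$ and $\ln(1/\xi)$. So the root is unique, and $5/6\le\xi<0.85$.

**Theorem 3.** *If $C\ge c_*$, then for all admissible sequences, any two solutions of (9) in $(0,1]^N$ satisfy*
$$\max_{i,j}|x_i(n)-\tilde x_j(n)|\to0.$$
*The convergence is exponential if $C>c_*$. If $C<c_*$, synchronization fails for some constant admissible parameters and connections.*

For $P=1/2$, the number $\sqrt\xi\approx0.915$ is a root of $24y^3-20y^2-16y+13$, and $c_*\approx0.789$. As $P\to0$, $c_*\to5/8$.

*Proof. Necessity.* Take constant parameters $r=4$, $p=P$ and $c$. The equilibrium condition and the equation $D+Pk=1$ read
$$1-a/4=k\xi^\varepsilon,\qquad a(3\xi-2)=\varepsilon k.$$
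With $k=1-a(1-\xi)$, these are equivalent to (10) with $c=c_*$. Thus the continuous function $c\mapsto D+Pk$ equals one only at $c_*$. By (3) it exceeds one for $c<1/2$, and hence for all $c<c_*$. Now apply Lemma 4 with $c=C$, splitting the cells into two groups that receive signals from each other.

*Sufficiency.* Let $a_*=4(1-c_*)$, and let $D,k$ be the equilibrium values at $c_*$. We have $1/k=1+\varepsilon(1-\xi)/(3\xi-2)\le\exp(\varepsilon/3)$. Therefore
$$c_*^{1/\varepsilon}=\xi k^{1/\varepsilon}\ge\tfrac56\exp(-\tfrac13)>0.59.$$
Since $\min_ix_i(n+1)\ge c_*(\min_ix_i(n))^P$, both solutions eventually enter $I=[0.59,1]$ and stay there.

From that time on, all their components lie in the intervals $[m_n,M_n]\subset I$ that start from $I$ and obey
$$M_{n+1}=f_n(m_n)+c_nM_n^{p_n},\qquad m_{n+1}=f_n(M_n)+c_nm_n^{p_n}.$$
Here $f_n(x)=a_nx(1-x)$ with $a_n=(1-c_n)r_n$. Let $s_n$ and $\delta_n$ be the midpoint and half-length of these intervals. We show that $L_n=\delta_n\exp(\kappa s_n)$ is a Lyapunov function for
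$$\kappa=\frac{2-P(3-2/\xi)}{4\xi-2}\in(0.95,\,1.5].$$

Put $\phi_p(x)=px^{p-1}+\kappa x^p$. For $x\in I$ and $0\le p\le1$,
$$\partial_p\phi_p=x^{p-1}(1+p\ln x+\kappa x\ln x)\ge x^{p-1}(1-0.528-1.5\cdot0.312)>0.$$
Define
$$g(x;a,c)=a(2x-1)+\kappa\big(ax(1-x)-x\big)+c\,\phi_P(x).$$
For $a=0$ and $c\le1$ we have $g\le\phi_P-\kappa x<\phi_1-\kappa x=1$. By compactness, $g\le1-\eta_0$ on $I$ for some $\eta_0>0$.

For $(a,c)=(a_*,c_*)$ we have $g(\xi)=D+Pk=1$. The choice of $\kappa$ gives $g'(\xi)=2a_*-2\kappa D-P\varepsilon k/\xi=0$. Furthermore, on $I$,
$$\frac{g''(x)}{a_*}=-2\kappa+(3\xi-2)\Big(\frac\xi x\Big)^{\varepsilon}\frac{P(2-P-\kappa x)}{x^2}<-1.9+0.55\cdot1.45\cdot2.9\cdot0.52<0,$$
where we used $P(2-P-\kappa x)\le(2-\kappa x)^2/4<0.52$ and $x^{-2}<2.9$. Hence $g\le1$ on $I$.

Every admissible pair can be written as $(a_n,c_n)=\lambda_n(a_*,c_*)+(1-\lambda_n)(0,c')$, with $c'\le1$ and $\lambda_n=a_n/a_*\le(1-C)/(1-c_*)\le1$. Since $g$ is affine in $(a,c)$,
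$$g(x;a_n,c_n)\le1-(1-\lambda_n)\eta_0\qquad(x\in I).$$

We may assume $\delta_n>0$. Let $\langle\cdot\rangle$ denote the mean over $[m_n,M_n]$. The recursion and the concavity of $x^{p_n}$ give
$$\frac{\delta_{n+1}}{\delta_n}=\big\langle a_n(2x-1)+c_np_nx^{p_n-1}\big\rangle,\qquad s_{n+1}\le\big\langle f_n+c_nx^{p_n}\big\rangle-\tfrac23a_n\delta_n^2.$$
Using $t\le\exp(t-1)$ and $\phi_{p_n}\le\phi_P$, we obtain
$$\frac{L_{n+1}}{L_n}\le\exp\big(\langle g\rangle-1-\tfrac23\kappa a_n\delta_n^2\big)\le\exp\big(-(1-\lambda_n)\eta_0-\tfrac23\kappa a_*\lambda_n\delta_n^2\big).$$
The exponent is at most $-\eta_1\delta_n^2$ for a constant $\eta_1>0$. Since $L_n/\delta_n$ is bounded above and below, $\delta_n\to0$. If $C>c_*$, then $1-\lambda_n$ is bounded away from zero, and the decay is exponential. ∎

Cells may also fluctuate independently, as in (1) with $p_n\in[1-P,P]$. Their concentrations then need not agree, but they still forget the initial state.

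**Proposition.** *In (2) without delays, allow arbitrary $r_i(n)\in[0,4]$, $p_{ij}(n)\in[0,P]$ and $c_{ij}(n)\ge0$ with $c_i(n)\in[C,1]$. If $1-C<\varepsilon/5$, any two solutions approach each other exponentially.*

*Proof.* By Bernoulli's inequality, $C^{1/\varepsilon}>4/5$. So all solutions enter the invariant cube $[\frac45,1]^N$, on which $h_i\ge4/5$. In the coordinates $\ln x_i$, the absolute row sums of the Jacobian on this cube are at most
$$\frac{a_ix_i(2x_i-1)+Ph_i}{a_ix_i(1-x_i)+h_i}=1-\frac{\varepsilon h_i-a_ix_i(3x_i-2)}{F_i}\le1-\Big(\frac{4\varepsilon}5-4(1-C)\Big)<1.$$
The maps are therefore uniform contractions. ∎

Since $1-c_*<\varepsilon/2$, the antiphase orbits in Theorem 3 show that the constant $1/5$ cannot be replaced by $1/2$.

## 4. CONCLUSIONS

For the two-cell exchange model, one inequality at the equilibrium decides global stability for all parameter values, including the boundary case left undecided by linearization. The same principle holds on bipartite networks of steep cells, and bounded transmission delays do not reduce the stability region. For identical cells, arbitrary fluctuations of the environment, coupling, affinity and connections require exactly the same minimal coupling as the least favorable constant parameters.

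Some questions remain open. We have not determined the sign of the Lyapunov exponent where the equilibrium is unstable. Theorem 2 gives only a sufficient condition for undelayed networks that are not bipartite, and for networks containing cells that are not steep. For independently fluctuating cells, the admissible range of $1-C$ is determined only up to a factor of $5/2$.
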